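\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\map}{\dashrightarrow}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
\newcommand{\sO}{\mathscr O}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sS}{\mathscr S}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
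\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{assumptions}[thm]{Assumptions}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Codimension $1$ Mukai foliations]{A short proof of the classification of codimension $1$ Mukai foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M22, 37F75}

\begin{abstract}
We give a short proof of Araujo and Druel's classification of codimension $1$ Mukai foliations on complex projective manifolds. In dimension $4$ the proof also yields three families that must be added to their list.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On $\p^n$, a codimension $1$ foliation $\sF$ of degree $d$ has $\det(\sF)\cong\sO_{\p^n}(n-1-d)$. Jouanolou \cite{Jou79} determined these foliations for $d\le1$, and Cerveau and Lins Neto \cite{CLN96} did so for $d=2$. On other manifolds, the role of the degree is played by the divisibility of the anticanonical class $-K_\sF=c_1(\sF)$.

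\begin{defn}[\cite{AD13,AD17}]
Let $\sF$ be a foliation of rank $r_\sF$ on a complex projective manifold $X$. It is \emph{Fano} if $-K_\sF$ is ample. Its \emph{index} $\iota_\sF$ is then the divisibility of $-K_\sF$ in $\Pic(X)$. It is \emph{del Pezzo} if $\iota_\sF=r_\sF-1$, and \emph{Mukai} if $\iota_\sF=r_\sF-2$. The \emph{algebraic rank} $r^a_\sF$ is the largest dimension of a subvariety that passes through a general point and is tangent to $\sF$.
\end{defn}

One has $\iota_\sF\le r_\sF$, with equality only on $\p^n$ \cite{ADK08}. In codimension $1$, the del Pezzo case was settled in \cite{LPT13} and \cite{AD14}, and the Mukai case was treated by Araujo and Druel in \cite{AD17}. Our purpose is to give a simpler proof of their classification, which consists of the next two theorems.

\begin{thm}\label{main1}
Let $X\not\cong\p^n$ be a complex projective manifold of dimension $n\ge4$ with $\rho(X)=1$, carrying a codimension $1$ Mukai foliation $\sF$. There are two possibilities.
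\begin{enumerate}
\item $X$ is a quadric $Q^n\subset\p^{n+1}$, and either
 \begin{enumerate}
 \item $\sF$ is given by a pencil of quadrics of $\p^{n+1}$, one of which is a double hyperplane, and $r^a_\sF=r_\sF$; or
 \item $\sF$ is the pullback, by a linear projection to $\p^2$, of the foliation defined by a global vector field, and $r^a_\sF\ge r_\sF-1$.
 \end{enumerate}
\item $X$ is Fano of index $n-1$, $\sF$ is given by a pencil in the linear system of the ample generator of $\Pic(X)$, and $r^a_\sF=r_\sF$.
\end{enumerate}
\end{thm}

For the second theorem, consider an exact sequence
\begin{equation}\label{seq}
0\to\sK\to\sE\to\sQ\to0
\end{equation}
on a smooth projective curve or surface $Y$, with $\sE$ locally free and $\sQ$ torsion free. Then $\sK$ and $\sV:=\sQ^{**}$ are locally free, and $\sV=\sQ$ on a curve. Write $\pi:\p(\sE)\to Y$ and $q:\p(\sK)\to Y$ for the projections. In cases (2), (3), (4), (8) and (9) below, the assertion includes the existence of such a sequence and of a codimension $1$ foliation $\sG$ on $\p(\sK)$, generically transverse to $q$, whose pullback to $X$ under $\p(\sE)\map\p(\sK)$ is $\sF$.

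\begin{thm}\label{main2}
Let $X$ be a complex projective manifold of dimension $n\ge4$ with $\rho(X)>1$, carrying a codimension $1$ Mukai foliation $\sF$. Then $(X,\sF)$ belongs to the following list.
\begin{enumerate}
\item $X$ is a $\p^{n-1}$-bundle over $\p^1$ and $r^a_\sF=r_\sF$. On a general fiber, $\sF$ is given by a pencil of quadrics, one of which is a double hyperplane.

\item $Y$ is a curve, $X=\p(\sE)$ with $\sE$ ample of rank $n$, $\sK$ has rank $r\in\{2,3\}$, and $\det\sG\cong q^*\det\sV\otimes\sO_{\p(\sK)}(r-3)$. Here $r^a_\sG\ge r_\sG-1$ and $r^a_\sF\ge r_\sF-1$.

\item $Y=\p^1$, $X\in|\sO_{\p(\sE)}(2)\otimes\pi^*\sO(b)|$ is a $Q^{n-1}$-bundle, $\sK$ has rank $2$, and $\sG\cong q^*(\det\sV\otimes\sO(b))$ is a foliation by rational curves. So $r^a_\sF=r_\sF$, and on a general fiber $\sF$ is given by a pencil of hyperplane sections. The possibilities are:
 \begin{enumerate}
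 \item $n=4$, $b=2$, $\sK\cong\sO(a)^{\oplus2}$ with $a\ge1$, and $\sE\cong\sK\oplus\sO^{\oplus3}$;
 \item $n=4$, $b=1$, $\sK\cong\sO(a)^{\oplus2}$ with $a\ge1$, and $\sE\cong\sK\oplus\sO^{\oplus2}\oplus\sO(1)$;
 \item $n=4$, $b=0$, $\sK\cong\sO(a)^{\oplus2}$ with $a\ge1$, and $\sE\cong\sK\oplus\sO\oplus\sO(1)^{\oplus2}$;
 \item $n\le5$, $\sK\cong\sO(a)^{\oplus2}$, and $\sE$ is ample of degree $2+2a-b$;
 \item $n\le5$, $\sK\cong\sO(a)\oplus\sO(c)$ with $a\ne c$, and $\sE$ is ample of degree $1+a+c-b$;
 \item $n=4$, $b=3$, $\sK\cong\sO(a)^{\oplus2}$ with $a\ge1$, and $\sE\cong\sK\oplus\sO^{\oplus2}\oplus\sO(-1)$.
 \end{enumerate}

\item $Y$ is a surface, $X=\p(\sE)$ with $\sE$ ample of rank $n-1$, $\sK$ has rank $2$, and $\det\sG\cong q^*\det\sV$. Here $r^a_\sG\ge1$ and $r^a_\sF\ge r_\sF-1$. The possibilities are:
 \begin{enumerate}
 \item $Y=\p^2$, $\det\sV\cong\sO(i)$ with $1\le i\le3$, and $n\le3+i$;
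 \item $Y\not\cong\p^2$ is a del Pezzo surface, $\det\sV\cong\sO_Y(-K_Y)$, and $n\le5$;
 \item $Y=\p^1\times\p^1$, $\det\sV$ has type $(1,1)$, $(2,1)$ or $(1,2)$, and $n=4$;
 \item $Y=\mathbb F_e$ with $e\ge1$, $\det\sV\cong\sO_Y(C_0+(e+i)f)$ with $i\in\{1,2\}$, and $n=4$, where $C_0$ is the minimal section and $f$ a fiber.
 \end{enumerate}

\item $\sF$ comes from a pencil of hyperplanes of $\p^5$, and $X$ is the blowup of one point of its base locus.

\item $\sF$ comes from a pencil of hyperplanes of $\p^4$, and $X$ is the blowup of $m\le8$ points in general position on its base plane.

\item $\sF$ comes from a pencil of hyperplane sections of a smooth $Q^4$, and $X$ is the blowup of $m\le7$ points in general position on its base surface.

\item $n=4$, $Y$ is a curve, $X\in|\sO_{\p(\sE)}(2)\otimes\pi^*\sB|$ is a $Q^3$-bundle, $\sK$ has rank $2$, and $\p(\sV)$ cuts a double line on the general fiber of $X$. Moreover $\sG\cong q^*(\det\sV\otimes\sB)$ with $\deg(\det\sV\otimes\sB)\le0$, and $r^a_\sF\ge r_\sF-1$.

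\item $n=4$, $Y=\p^1$, $\sE$ is nef of rank $4$, $X$ is the blowup of $\p(\sE)$ at $m\ge0$ points, and $\sG\cong q^*\sO(\delta)$ is a foliation by rational curves. So $r^a_\sF=r_\sF$. The possibilities are:
 \begin{enumerate}
 \item $\delta=2$, $\sK\cong\sO(a)^{\oplus2}$, $\sV\cong\sO\oplus\sO(e)$ with $e\in\{0,1\}$, $m\le7$, and the points are in general position on $\p(\sV)$;
 \item $\delta=1$, $\sK\cong\sO(a)\oplus\sO(c)$ with $a\ne c$, $\sV\cong\sO^{\oplus2}$, and $m\le1$. The point, if there is one, is a singular point of the foliation outside $\p(\sV)$.
 \end{enumerate}
\end{enumerate}
\end{thm}

Points on a possibly singular surface $Z$ are said to be \emph{in general position} if the pullback of $-K_Z$ minus the exceptional divisors is ample on their blowup. For $Z$ smooth, this means that the blowup is a del Pezzo surface.

\begin{rem}
Theorem~\ref{main1} is \cite[Theorem 5]{AD17}. (The pencil in (1a) is called general there. In both proofs the only constraint on it is that the associated $1$-form has no divisorial zeros.) For $n\ge5$, Theorem~\ref{main2} is \cite[Theorem 7]{AD17}. For $n=4$, cases (3f), (8) and (9) are absent from that statement, which is therefore false as it stands: see Examples~\ref{ex9}, \ref{ex8} and \ref{ex3f}. The omissions have three sources. The fiber $(\p^3,\sO(2))$ of a del Pezzo fibration contains no curve of degree $1$. A pencil on $Q^3$ whose base locus is a double line does not have log canonical leaves. Finally, $\sE$ need not be nef in case (3).
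\end{rem}

\begin{exmp}\label{ex9}
Pull back a pencil of planes of $\p^3$ to $\p^1\times\p^3$, and let $X$ be the blowup of a base point, with exceptional divisor $E$. Then $-K_X=\sO(2,4)-3E$ and the normal bundle of the foliation is $\sO(0,2)-2E$. So $-K_\sF=\sO(2,2)-E$ is ample and primitive. Since $\rho(X)=3$, $X$ contains a $\p^3$, and $X$ maps onto $\p^1$, none of the cases (1)--(7) applies.
\end{exmp}

We keep the outline of \cite{AD17}, the only earlier proof known to us: a destabilizing subfoliation when $\rho(X)=1$, adjunction theory and relative linear projections when $\rho(X)>1$. What we remove is most of the case analysis. That proof uses the classifications of Mukai manifolds and of del Pezzo foliations, a computation on each type of del Pezzo manifold, the theory of log leaves, and the list of all $(X,L)$ with $K_X+(n-3)L$ not nef, including fourteen exceptional second reductions. None of these is needed here.

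Three arguments take their place. First, a general free rational curve tangent to $\sF$ misses the invariant divisors. When $K_X+(n-2)L$ is nef and big, where $-K_\sF=(n-3)L$, a minimal model program contracts only invariant divisors, and this forces $X\cong\p^4$ (Proposition~\ref{big}). Second, all del Pezzo manifolds are handled at once by the fact that a geometrically ruled surface has at most two rulings (Proposition~\ref{nodP}). Third, one discriminant inequality replaces the log leaves (Lemma~\ref{disc}).

Section~\ref{sec:prelim} collects the general results that we use. Theorem~\ref{main1} is proved in Section~\ref{sec:one}. In Section~\ref{sec:big} we recall the first steps of adjunction theory, describe the foliations on the three kinds of bundles that arise, treat the case where $K_X+(n-2)L$ is nef, and deduce Theorem~\ref{main2}.

\medskip
\noindent{\bf Notation and conventions.}
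The ground field is $\C$, and manifolds are projective. We often write line bundles additively. The bundle $\p(\sE)$ parametrizes rank $1$ quotients, $\xi$ is its tautological class, and $f$ is the class of a fiber when the base is a curve. Given an ample divisor $L$, an \emph{$L$-line} is a rational curve of $L$-degree $1$. We use freely the cone, contraction, basepoint free and vanishing theorems \cite{KM98}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Foliations}

A foliation on a smooth variety $X$ is a saturated subsheaf $\sG\subsetneq T_X$ stable under the Lie bracket. If its codimension is $c$ and $N_\sG:=(T_X/\sG)^{**}$, it is defined by a section of $\Omega^c_X\otimes\det N_\sG$ whose zero set $\Sing(\sG)$ has codimension at least $2$. We have $\det N_\sG=K_\sG-K_X$. A prime divisor is \emph{invariant} if this form restricts to zero on it.

\begin{say}[Pullbacks]\label{pullback}
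Let $\sF$ be a codimension $1$ foliation on a manifold $X$. Let $\psi:X\map P$ be a dominant map to a manifold whose general fiber is irreducible and tangent to $\sF$. Then $\sF$ is the pullback of a foliation $\sG$ on $P$ \cite[Lemma 6.7]{AD13}. If $\psi$ is a smooth morphism outside a subset of codimension at least $2$, then $N_\sF=\psi^*N_\sG$.
\end{say}

\begin{thm}[\cite{BM16}; see {\cite[Proposition 7.5]{AD13}}]\label{BM}
Let $\sG$ be a foliation of positive degree on a polarized manifold. Let $\sG^+\ne0$ be the largest term of its Harder--Narasimhan filtration all of whose slopes are positive. Then $\sG^+$ is a foliation whose general leaves are algebraic, with rationally connected closure.
\end{thm}

\subsection{Fano foliations and rational curves}

\begin{thm}[{\cite[Theorem 1.4]{AD14}}]\label{npe}
If $\sF$ is a Fano foliation on a manifold, then $-\det N_\sF$ is not pseudo-effective.
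\end{thm}

\begin{say}[Minimal rational curves]\label{minimal}
On a uniruled manifold $X$ of dimension $n$, take a dominating family of rational curves of minimal degree. We call a general member $\nu:\p^1\to\ell\subset X$ a \emph{minimal curve}, and set $p:=-K_X\cdot\ell-2$.
\begin{enumerate}
\item We have $\nu^*T_X\cong\sO(2)\oplus\sO(1)^{\oplus p}\oplus\sO^{\oplus n-1-p}$. The members through a general point sweep out a closed set of dimension $p+1$, all of whose curves are numerically proportional to $\ell$ \cite[II.4.21, IV.2]{Kol96}.
\item If $-K_X\cdot\ell=n+1$, then $X\cong\p^n$ \cite{CMSB02}.
\item If $\rho(X)=1$ and $T_X$ has a nonzero subsheaf $\sD$ with $\nu^*\sD$ ample, then $X\cong\p^n$ \cite[Proposition 2.7]{ADK08}.
\end{enumerate}
Recall also that the only Fano manifolds of index at least $n$ are $\p^n$ and $Q^n$ \cite{KO73}.
\end{say}

\begin{lemma}\label{free}
Let $\sG$ be a foliation on a smooth variety, and $\nu:\p^1\to\ell$ a general deformation of a free rational curve.
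\begin{enumerate}
\item If $\ell$ is tangent to $\sG$, then $\det N_\sG\cdot\ell=0$, and $\ell$ misses any prescribed invariant divisor.
\item Otherwise $\nu^*N_\sG$ is globally generated and has a summand of degree at least $2$. In particular $\det N_\sG\cdot\ell\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $\ell$ avoids $\Sing(\sG)$ by \cite[II.3.7]{Kol96}. In case (1) it lies in a leaf, along which $N_\sG$ carries Bott's flat connection. An invariant divisor that meets this leaf contains it, and a general $\ell$ does not lie in a prescribed divisor. In case (2), $\nu^*N_\sG$ is a quotient of $\nu^*T_X$ and receives a nonzero map from $T_{\p^1}$.
\end{proof}

\subsection{Foliations of low degree on $\p^m$ and $Q^m$}

\begin{say}\label{forms}
Let $F$ be $\p^m$, or a smooth quadric $Q^m$ with $m\ge c+2$. By Bott's theorem (see \cite{Sno86}), a section of $\Omega^c_F(c+1)$, viewed on the affine cone over $F$, equals $i_R\eta$. Here $R$ is the radial vector field and $\eta\in\wedge^{c+1}H^0(F,\sO(1))$ is a constant form. Note that $d(i_R\eta)=(c+1)\eta$.

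Take $c=1$ and $i_R\eta\neq0$ integrable. Then $\eta\wedge\eta$ vanishes on the cone. On a quadric, this says that $\eta\wedge\eta$ is divisible by the equation of every tangent hyperplane, hence by five independent linear forms. So $\eta\wedge\eta=0$ in both cases, and $i_R\eta=x_0dx_1-x_1dx_0$ for two linear forms $x_0,x_1$.
\end{say}

\begin{say}[\cite{Jou79}]\label{jou}
Let $m\ge3$. An integrable section of $\Omega^1_{\p^m}(3)$ that cannot be written using three linear forms has no divisorial zeros, and equals $l\,dh-2h\,dl$ with $l$ linear and $h$ quadratic.
\end{say}

\section{Mukai foliations on manifolds with $\rho=1$}\label{sec:one}

\subsection{Del Pezzo foliations of codimension $2$}

The first statement is a case of \cite[Proposition 3.17]{AD16}. We include a direct proof.

\begin{prop}\label{net}
Let $\sG$ be a codimension $2$ foliation on a smooth quadric $Q^n$, $n\ge4$, with $\det N_\sG=\sO(3)$. Then $\sG$ is given by a linear projection $Q^n\map\p^2$. This map has irreducible general fibers, and is smooth outside a subset of codimension at least $2$.
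\end{prop}

\begin{proof}
By \ref{forms}, $\sG$ is defined by $\sigma=i_R\eta$ with $\eta$ a constant $3$-form on $\C^{n+2}$. By integrability, $d\sigma=\theta\wedge\sigma$ for some $1$-form $\theta$ near a general point of the cone. Hence $\eta$ is decomposable on $x^\perp$ for every isotropic vector $x\ne0$.

Fix a non-isotropic vector $v$. Then $(i_v\eta)^2$ vanishes on $x^\perp$ for every isotropic $x\ne0$ in $v^\perp$. These $x$ span $v^\perp$, which has dimension at least $5$. So $(i_v\eta)^2=0$, and this holds for all $v$ by continuity. A linear space of decomposable $2$-forms either involves only three linear forms or has a common linear factor $\alpha$. In the second case Euler's formula gives $\alpha\wedge\eta=0$, whence $\eta=\alpha\wedge i_v\eta=0$ for $\alpha(v)=1$, which is absurd. Therefore $\eta=dx_0\wedge dx_1\wedge dx_2$.

The map $(x_0:x_1:x_2)$ is smooth wherever $\sigma\ne0$. Its general fiber is a quadric of rank at least $n-2$ with the base locus removed. The rank is $2$ only if $n=4$ and the $x_i$ span an isotropic space. The base plane is then one of the two components, so the fiber is again irreducible.
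\end{proof}

\begin{prop}\label{nodP}
Let $X$ be a manifold of dimension $n\ge4$ with $\Pic(X)=\Z L$, $L$ ample, and $-K_X=(n-1)L$. Then $X$ has no algebraically integrable foliation $\sG$ of codimension $2$ with $\det N_\sG=2L$.
\end{prop}

\begin{proof}
Suppose that $\sigma\in H^0(X,\Omega_X^2(2L))$ defines such a foliation. Minimal curves are $L$-lines, because $2(n-1)>n+1$.

\smallskip
\noindent{\bf Step 1:} We may assume that $n=4$.

The system $|L|$ has finite base locus and a smooth general member $X'$ \cite[(4.2) and \S6]{Fuj90}. If $X'$ were invariant, the closure of a general leaf would meet it only at base points, which is impossible. So $\sigma_{|X'}\ne0$. For $n\ge5$ we have $\Pic(X')=\Z L$. The form $\sigma_{|X'}$ has no divisorial zeros, by Lemma~\ref{free} applied to $L$-lines and the vanishing of $H^0(X',\Omega^2_{X'})$. So we can replace $X$ with $X'$.

\smallskip
Let now $V$ parametrize the free members of a dominating family of $L$-lines, with universal family $U\to V$. The evaluation $e:U\to X$ is smooth. For general $x\in X$, the fiber $e^{-1}(x)$ is a smooth projective curve. Let $W$ be one of its components.

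\smallskip
\noindent{\bf Step 2:} The hyperplane $\sD_W:=\sG_x+T_x\ell$ is the same for all general $\ell\in W$.

We use the usual computation of tangents to families of minimal curves \cite{Hwa01}. Let $\nu$ parametrize $\ell$, with $\nu(0)=x$. By Lemma~\ref{free},
\begin{equation}\label{trivial}
\nu^*N_\sG/T_{\p^1}\cong\sO_{\p^1}.
\end{equation}
A first order deformation of $\nu$ fixing $\nu(0)$ is a section of $\nu^*T_X$ vanishing at $0$, so its image in \eqref{trivial} is identically zero. Its derivative at $0$, which is the variation of $\nu'(0)$, therefore lies in $\sG_x+T_x\ell$.

\smallskip
\noindent{\bf Step 3:} Some member of $W$ is tangent to $\sG$.

Contracting $\sigma$ with $T_{U/V}$ gives a section $\theta$ of $e^*\Omega^1_X\otimes\sM$, where $\sM:=\Omega^1_{U/V}\otimes e^*\sO_X(2L)$. On a fiber of $U\to V$ this bundle has no positive summand, so $\theta$ vanishes on it everywhere or nowhere. By Step 2, $\theta_{|W}$ is a fixed covector times a section of $\sM_{|W}$. Now $\sM_{|W}$ is the conormal bundle of the section of $U\times_VW\to W$ that is contracted to $x$, so it has positive degree. Hence $\theta$ has a zero on $W$, and the corresponding curve is tangent to $\sG$.

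\smallskip
\noindent{\bf Step 4:} The fiber $e^{-1}(x)$ has at most two components.

Let $S$ be the minimal resolution of the normalized closure of a general leaf, and take $x$ very general in $S$. The $L$-lines through $x$ form finitely many one-dimensional families, whose general members are not tangent to $\sG$. So only finitely many of them lie in the leaf. Let $C\subset S$ be the strict transform of one of these. It is free and does not move with $x$ fixed, so $-K_S\cdot C=2$ and $C^2=2p_a(C)$. The Hodge index theorem gives $C^2\le(L\cdot C)^2=1$. Thus $C$ is a smooth fiber of a ruling of $S$.

A reducible fiber of this ruling would have only one component of positive $L$-degree, and that component would have multiplicity $1$. Some other component would then be a $(-1)$-curve, against the minimality of $S$. So $\rho(S)=2$, and $S$ has at most two rulings. Each curve $C$ is smooth at $x$, so it accounts for at most one point of $e^{-1}(x)$. We conclude by Step 3.

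\smallskip
\noindent{\bf Step 5:} Conclusion.

The map $e$ factors through a normal finite cover of $X$ whose degree is the number of components of $e^{-1}(x)$. Suppose that this degree is $2$. As $X$ is simply connected, the cover has a nonzero branch divisor, which is ample. Its pullback to $U$ is nonempty and nonreduced, although $e$ is smooth. So $e^{-1}(x)$ is connected.

The hyperplanes $\sD_W$ now define a saturated subsheaf $\sD\subset T_X$ of corank $1$. By \eqref{trivial}, $T_X/\sD$ has degree $0$ on $\ell$. This gives a nonzero holomorphic $1$-form on the Fano manifold $X$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

By Theorem~\ref{npe}, $N_\sF$ is ample, so $X$ is Fano. Let $L$ be the ample generator of $\Pic(X)$ and write $N_\sF=kL$. The index of $X$ is $n-3+k$. Hence $k\le3$, and $X\cong Q^n$ if $k=3$.

\smallskip
\noindent{\bf Case 1:} $\sF^+=\sF$. Here we follow the ideas of \cite[\S3]{LPT13}.

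By Theorem~\ref{BM}, $\sF$ is given by a pencil $g:X\map\p^1$ with irreducible general member $M$. Let $D\ne D'$ be invariant prime divisors, and $u$ a rational function with divisor $aD-a'D'$, where $a,a'>0$. The restriction of $du/u$ to $\sF$ has no poles. It is zero, since all slopes of $\sF$ are positive. So $u$ is a function of $g$. It follows that every member of the pencil has irreducible support. If the $m_iD_i$ are the multiple members, then
\[
N_\sF=2M-\sum(m_i-1)D_i\equiv\Big(2-\sum\big(1-\tfrac1{m_i}\big)\Big)M .
\]

There are at most two multiple members, by Halphen's argument. Indeed, as $N_\sF$ is ample, the multiplicities of three of them would be the ramification indices of a Galois cover $\p^1\to\p^1$. Its normalized pullback by $g$ would be a nontrivial irreducible cover of $X$, \'etale in codimension $1$. But $X$ is smooth and simply connected.

Thus $N_\sF=D_1+D_2$, where $D_1$ and $D_2$ support two members of the pencil. If $k=2$, both lie in $|L|$ and we are in case (2). Otherwise $k=3$, their classes are $L$ and $2L$, and we are in case (1a).

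\smallskip
\noindent{\bf Case 2:} $\sG:=\sF^+$ has rank $r\le n-2$.

We have $\det\sG=dL$ with $d\ge n-3$. A minimal curve $\nu:\p^1\to\ell$ is not tangent to $\sF$, by Lemma~\ref{free}. So $\nu^*\sG$ embeds in $\nu^*T_X/T_{\p^1}$, and its summands have degree at most $1$. By \ref{minimal}(3), they are not all positive. Therefore
\[
n-3\le d\,(L\cdot\ell)\le r-1\le n-3 .
\]
Hence $L\cdot\ell=1$, $r=n-2$ and $\det N_\sG=kL$. Lemma~\ref{free} excludes $k=1$, and Proposition~\ref{nodP} excludes $k=2$. So $X\cong Q^n$. By Proposition~\ref{net} and \ref{pullback}, $\sF$ is the linear pullback of a foliation $\sC$ on $\p^2$ with $N_\sC=\sO(3)$, that is, with $\sC\cong\sO_{\p^2}$. This is case (1b). \qed

\section{Mukai foliations on manifolds with $\rho>1$}\label{sec:big}

To allow induction on the Picard number, we do not require $L$ below to be primitive.

\begin{assumptions}\label{ass}
$X$ is a manifold of dimension $n\ge4$, $L$ is an ample divisor, and $\sF$ is a codimension $1$ foliation with $-K_\sF=(n-3)L$. We set $N:=N_\sF$ and $A:=K_X+(n-2)L=L-N$, and let $\omega\in H^0(X,\Omega^1_X\otimes N)$ define $\sF$. Thus
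\begin{equation}\label{basic}
-K_X=(n-3)L+N=(n-3)A+(n-2)N .
\end{equation}
\end{assumptions}

These assumptions are in force throughout the section.

\subsection{Adjunction theory}

We need two classical theorems on polarized manifolds of dimension $n\ge4$. Neither involves $\sF$.

\begin{thm}[\cite{Ion86}, {\cite[(11.7), (11.8)]{Fuj90}}]\label{first}
Suppose that $\rho(X)>1$ and $A$ is not nef. Then $(X,L)$ is of one of four types.
\begin{enumerate}
\item $X=\p(\sE)$ over a smooth curve, and $L=\xi$.
\item $X\in|2\xi+\pi^*\sB|$ is a quadric bundle with integral fibers, in a bundle $\p(\sE)$ over a smooth curve, and $L=\xi_{|X}$.
\item $X=\p(\sE)$ over a smooth surface, and $L=\xi$.
\item $X$ is the blowup of a point in a manifold, and $L$ restricts to $\sO(1)$ on the exceptional divisor.
\end{enumerate}
If $K_X+(n-1)L$ is not nef, then $(X,L)$ is of type \textup{(1)}.
\end{thm}

\begin{thm}[{\cite{Fuj92}, \cite[7.5.3, 7.5.6]{BS95}}]\label{second}
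Suppose that $A$ is nef and big. Then the morphism defined by a large multiple of $A$ is the simultaneous contraction of finitely many extremal rays, with disjoint exceptional divisors $E$. Each contraction is of one of three types.
\begin{enumerate}
\item It is the blowup of a smooth curve in a manifold, and $L$ restricts to $\sO(1)$ on the nontrivial fibers.
\item $(E,\sO_E(E),L_{|E})\cong(\p^{n-1},\sO(-2),\sO(1))$.
\item $(E,\sO_E(E),L_{|E})\cong(Q^{n-1},\sO(-1),\sO(1))$, where the quadric may be singular.
\end{enumerate}
\end{thm}

\begin{say}[Extremal rays]\label{rays}
Consider a birational contraction of an extremal ray of length $l$ on a manifold of dimension $m$. Let $E$ be its exceptional locus and $F$ a component of a nontrivial fiber. Then $\dim E+\dim F\ge m+l-1$ \cite{Wis91}. In particular $l\le\dim F\le m-1$. If $E$ is a divisor and all nontrivial fibers have dimension $l$, the contraction is the blowup of a smooth center in a manifold \cite[Theorem 5.1]{AO02}. For $m=3$ and $l=2$ it is the blowup of a smooth point \cite{Mor82}.

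Let $\psi$ be a birational contraction of a log terminal variety $Y$, with $-K_Y\equiv_\psi rH$ for a $\psi$-ample Cartier divisor $H$ and a rational number $r>0$. If all fibers have dimension at most $r+1$, then $H$ is $\psi$-generated \cite[Theorem 5.1]{AW93}.
\end{say}

\begin{lemma}\label{push}
Let $\psi:Y\to Y'$ be a divisorial extremal contraction of projective $\bQ$-factorial varieties, and $H$ an ample divisor on $Y$. Suppose that the exceptional divisor $E$ maps to a point, or to a curve $\Gamma$ with $\psi_*H\cdot\Gamma>0$. Then $\psi_*H$ is ample.
\end{lemma}

\begin{proof}
We have $\psi^*\psi_*H=H+cE$ with $c>0$. Take an ample $\bQ$-divisor $H'$ on $Y'$ so small that $H-\psi^*H'$ is ample and, in the second case, $(\psi_*H-H')\cdot\Gamma>0$. Passing to strict transforms of curves shows that $\psi_*H-H'$ is nef.
\end{proof}

\subsection{Projective space bundles over curves}

We begin with two tools that serve for all the bundles.

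\begin{say}[Relative linear projections; compare {\cite[7.8]{AD13}}]\label{rel}
Let $\varphi:X\to Y$ be one of the bundles in Theorem~\ref{first}, or a $\p^3$-bundle $\p(\sE)$ over a curve with $L$ restricting to $\sO(2)$ on the fibers. On a general fiber $F$ we have $N_{|F}=\sO(k)$, where $k=3$ for type (1) and $k=2$ otherwise. By Lemma~\ref{free}, the restriction $\omega_F$ of $\omega$ to $F$ is nonzero.

Suppose that the foliation on $F$ is a pullback under a linear projection to $\p^{r-1}$, with $r\le3$ minimal. By \ref{forms}, this holds with $r=2$ when $k=2$. The projection is unique, so it defines a saturated subsheaf $\sK\subset\sE$ of rank $r$, a sequence \eqref{seq}, and a map $\psi:X\map\p(\sK)$. This map has irreducible general fibers and is smooth outside codimension $2$. For quadric bundles, this is because all fibers of $\varphi$, and all hyperplane sections of $F$, are integral. By \ref{pullback}, $\sF$ is the pullback of a foliation $\sG$, generically transverse to $q$. For $X=\p(\sE)$ we get
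\begin{equation}\label{formula}
(n-3)L=(\operatorname{rank}\sV)\,\xi-\varphi^*\det\sV+\psi^*\det\sG .
\end{equation}
For a quadric bundle, one subtracts $2\xi+\varphi^*\sB$ from the right hand side.

Let $k=2$. Then $N_\sG$ has degree $2$ on the fibers of $q$, so $\det\sG=q^*\sM$ for a line bundle $\sM$. The nonzero map $\det\sG\to q^*\det T_Y$ shows that $\sM=-K_Y-B$ with $B\ge0$, and that $\sG$ is a flat connection over $Y\setminus B$.

Suppose moreover that $Y$ is a curve and $\delta:=\deg\sM>0$. Then $Y=\p^1$, $\delta\le2$, and the leaves of $\sG$ are rational curves by Theorem~\ref{BM}. If $\delta=2$, the connection trivializes $\p(\sK)$, so $\sK\cong\sO(a)^{\oplus2}$. If $\delta=1$, then $\sK\cong\sO(a)\oplus\sO(c)$ with $a\ne c$, because $T_{\p^1\times\p^1}$ has no saturated subsheaf isomorphic to $\sO(1,0)$.
\end{say}

\begin{lemma}\label{disc}
On a smooth projective curve, let $\sV$ be a bundle of rank $v\ge3$ and degree $d$, and $\sB$ a line bundle of degree $b$. Let $Z\in|2\xi+\pi^*\sB|$ be a divisor in $\p(\sV)$ on which $\xi$ is ample, and whose general fiber is a quadric of rank $s\ge2$. Then $d+b>0$. If moreover the curve is $\p^1$, $\sV$ is ample and $d+b\le2$, then $v\le4$.
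\end{lemma}

\begin{proof}
We have $2d+b=\xi^{v-1}\cdot Z>0$. The equation of $Z$ lies in $S^2\sS\otimes\sB$ for a subbundle $\sS\subset\sV$ of rank $s$. Its discriminant is a nonzero section of $(\det\sS)^{\otimes2}\otimes\sB^{\otimes s}$, so
\[
2d+sb\ge2\deg(\sV/\sS).
\]
The bundle $\sV/\sS$ is ample or zero, since $\p(\sV/\sS)\subset Z$. If $s=2$, it is nonzero and $d+b>0$. If $s>2$, then $2d+2b$ is a positive combination of $2d+b>0$ and $2d+sb\ge0$.

Under the additional hypotheses, $d\ge v$ and $\deg(\sV/\sS)\ge v-s$. Hence $2(v-s)\le2d+s(2-d)\le2s-(s-2)v$, which gives $v\le4$.
\end{proof}

\begin{prop}\label{scroll}
If $(X,L)$ is of type \textup{(1)} in Theorem~\ref{first}, then $(X,\sF)$ is as in Theorem~\ref{main2}\textup{(1)} or \textup{(2)}.
\end{prop}

\begin{proof}
Suppose that $\omega_F$ can be written using three linear forms. Then \ref{rel} applies, and \eqref{formula} gives $\det\sG=q^*\det\sV+(r-3)\xi$. For $r=3$ we have $r^a_\sG\ge1$ by Theorem~\ref{BM}, since $\det\sV$ is ample. This is case (2).

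Otherwise $\omega_F=l\,dh-2h\,dl$ by \ref{jou}, and $h$ has rank at least $2$ on $\{l=0\}$. The pencil $\langle l^2,h\rangle$ and its only double hyperplane are determined by $\omega_F$. So they define subbundles $\sA\subset\sE$ and $\sW\subset S^2\sE$, of ranks $1$ and $2$. Set $\sV:=\sE/\sA$ and $\sB:=(\sW/\sA^{\otimes2})^*$. The formula $l\otimes h\mapsto l\,dh-2h\,dl$ makes $\sA\otimes\sB^*$ a subbundle of $\varphi_*\Omega^1_{X/Y}(3\xi)$.

Since $N=3\xi-\varphi^*(\det\sE+K_Y)$, the image of $\omega$ in $\Omega^1_{X/Y}\otimes N$ is given by a nonzero map $\det\sE\otimes K_Y\to\sA\otimes\sB^*$. If $B$ is its divisor of zeros, then
\[
T_Y(-B)\cong\det\sV\otimes\sB .
\]
This line bundle has positive degree, by Lemma~\ref{disc} applied to $Z=\{l=h=0\}$. So $Y=\p^1$.

By \ref{pullback}, $\sF$ is the pullback of a foliation by curves $\sG$ on the ruled surface $\p(\sW)$. Let $t$ be a local coordinate on $Y$ and $\beta$ an equation of $B$. The relative part of $\omega$ is $\beta$ times a form without divisorial zeros. So $\beta\partial_t$ lifts to a regular section of $\sF$ at the generic point of every prime divisor of $X$ over this chart. Every prime divisor of $\p(\sW)$ is dominated by one of $X$, so the lift of $\beta\partial_t$ to $\sG$ has no poles. Thus $\sG$ contains the pullback of $T_Y(-B)$, and its leaves are algebraic by Theorem~\ref{BM}. This is case (1).
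\end{proof}

\begin{prop}\label{veronese}
Let $X=\p(\sE)$ be a $\p^3$-bundle over a curve, with $L$ restricting to $\sO(2)$ on the fibers. Then $(X,\sF)$ is as in Theorem~\ref{main2}\textup{(9)}, with $m=0$. Set $Z:=\p(\sV)$.
\begin{enumerate}
\item In case \textup{(9a)}, $\Sing(\sF)=Z$ and $L_{|Z}=-K_Z$.
\item In case \textup{(9b)}, $Z$ is covered by sections of $\varphi$ that are $L$-lines. The set $\Sing(\sF)$ consists of $Z$ and of planes that lie in a single fiber $F_0$ and contain the line $Z\cap F_0$.
\item On the blowup of a fiber of $Z\to\p^1$, the pullback of $\omega$ vanishes to order at least $2$ along the exceptional divisor.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{formula}, $L=2\xi+\varphi^*(\sM-\det\sV)$. So $4\delta=L^2\cdot Z>0$, and the last paragraph of \ref{rel} applies. Twist $\sE$ so that $\sV\cong\sO\oplus\sO(e)$ with $e\ge0$. Then $L=2\xi+(\delta-e)f$ has degree $\delta-e$ on a minimal section of $Z$. Hence $(\delta,e)$ is $(2,0)$, $(2,1)$ or $(1,0)$. As $L$ is ample and $\delta-e\le2$, the bundle $\sE$ is nef.

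In a local frame $x_0,x_1$ of $\sK$ we have $\omega=\beta(t)(x_0dx_1-x_1dx_0)+h_t(x_0,x_1)\,dt$, where $\beta$ is an equation of $B$ and $h_t$ is a quadratic form. Since $\deg B=2-\delta$, the three assertions follow.
\end{proof}

\subsection{Quadric bundles over curves}

\begin{prop}\label{quadric}
If $(X,L)$ is of type \textup{(2)} in Theorem~\ref{first}, then $(X,\sF)$ is as in Theorem~\ref{main2}\textup{(3)} or \textup{(8)}.
\end{prop}

\begin{proof}
By \ref{rel}, $\sG\cong q^*(\det\sV\otimes\sB)$. Set $d:=\deg\sV$ and $b:=\deg\sB$, so that $\delta=d+b$. The general fiber of $Z:=X\cap\p(\sV)$ is a codimension $2$ linear section of a smooth $Q^{n-1}$, so it has rank $s\ge n-3$. If $\delta\le0$, Lemma~\ref{disc} gives $s=1$ and $n=4$. This is case (8).

Let $\delta>0$, so that the last paragraph of \ref{rel} applies. If $\sE$ is ample, then $n\le5$ by Lemma~\ref{disc}, and we are in case (3d) or (3e).

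Suppose that $\sE$ is not ample, that is, $H^0(\sE^*)\ne0$. The equation of $X$ defines a quadratic map $H^0(\sE^*)\to H^0(\sO(b))$. A nontrivial zero of this map would give a section of $\varphi$ of nonpositive $L$-degree. So there is none. It follows that $b\ge0$ and
\[
b+1\ \ge\ h^0(\sE^*)\ \ge\ h^0(\sV^*)\ \ge\ \chi(\sV^*)\ =\ b+n-1-\delta .
\]
Hence $n=4$, $\delta=2$, and equality holds throughout. This gives $H^1(\sV^*)=0$ and $H^0(\sK^*)=0$. So $\sK\cong\sO(a)^{\oplus2}$ with $a\ge1$, $\sV\cong\bigoplus\sO(v_i)$ with $v_1\le v_2\le v_3\le1$ and $\sum v_i=2-b$, and \eqref{seq} splits.

From $0<L^2\cdot Z=4-b$ we get $b\le3$. Since $v_1\le0$, the section $\p(\sO(v_1))$ does not lie in $X$, so $2v_1+b\ge0$. For the same reason, the surface $\p(\sO(v_1)\oplus\sO(v_2))$ meets $X$ in a curve, whose degree $4-b-2v_3$ must be positive. For $b=0,1,2,3$ these conditions leave only $(v_i)=(0,1,1)$, $(0,0,1)$, $(0,0,0)$, $(-1,0,0)$, respectively. These are cases (3c), (3b), (3a) and (3f).
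\end{proof}

A $Q^3$-bundle over a curve is not among the manifolds of cases (1), (2) and (4)--(7). In cases (3a)--(3e) with $n=4$, the leaves are algebraic and $\sE=\varphi_*\sO_X(-K_\sF)$ is nef. So the next two examples lie outside the list of \cite{AD17}.

\begin{exmp}\label{ex8}
On $\p^1$, take $\sK=\sO(3)^{\oplus2}$ and $\sE=\sK\oplus\sO(2)\oplus\sO(1)^{\oplus2}$, with corresponding coordinates $x_0,x_1,z,y_0,y_1$. The divisor $X=\{x_0y_0+x_1y_1+z^2=0\}\in|2\xi-4f|$ is smooth, and $-K_X=3\xi-4f$. On $\p(\sK)=\p^1\times\p^1$, let $\sG$ be generated by $t\partial_t+\lambda u\partial_u$ with $\lambda\notin\bQ$. Its pullback $\sF$ has $N=2(\xi-3f)+2f$, so $-K_\sF=\xi$. This is a Mukai foliation of type (8) with transcendental leaves.
\end{exmp}

\begin{exmp}\label{ex3f}
Let $Z_0\to\p^1$ be a conic bundle on a del Pezzo surface of degree $1$, and $\sV$ the direct image of $-K_{Z_0}$. From $h^0(\sV)=2$ and $h^1(\sV)=h^0(\sV(-1))=0$ we get $\sV\cong\sO^{\oplus2}\oplus\sO(-1)$. From $K_{Z_0}^2=1$ we get $Z_0\in|2\xi+3f|$.

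Set $\sE:=\sO(1)^{\oplus2}\oplus\sV$, and let $X$ be a general member of the very ample system $|2\xi+3f|$ on $\p(\sE)$. Then $Z=X\cap\p(\sV)$ is a general member of $|Z_0|$, so $\xi_{|Z}=-K_Z$ is ample. The pencil $|\xi-f|$ on $X$ has base locus $Z$. Hence $\xi-\varepsilon f$ is nef on $X$ for small $\varepsilon>0$, and $\xi_{|X}$ is ample. The pencil defines a foliation with $N=2\xi-2f$, while $-K_X=3\xi-2f$. This is a Mukai foliation of type (3f).
\end{exmp}

\subsection{Projective space bundles over surfaces}

\begin{prop}\label{surface}
If $(X,L)$ is of type \textup{(3)} in Theorem~\ref{first}, then $(X,\sF)$ is as in Theorem~\ref{main2}\textup{(4)}.
\end{prop}

\begin{proof}
By \ref{rel}, $\det\sG=q^*D$, where $D:=\det\sV=-K_Y-B$ and $B\ge0$. Outside a finite set, $D$ is a quotient of $\wedge^{n-3}\sE$. This bundle stays ample when twisted by $-H$, for a small ample $\bQ$-divisor $H$. So $D-H$ is nef and $D$ is ample. Theorem~\ref{BM} gives $r^a_\sG\ge1$.

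If $B=0$, then $Y$ is a del Pezzo surface. If $B\ne0$, then $K_Y+D$ is not nef, so some extremal rational curve $\ell$ has $-K_Y\cdot\ell>D\cdot\ell\ge1$. Thus $Y=\p^2$, or $Y$ is a $\p^1$-bundle over a curve of genus $g$ and $D\cdot f=1$. In the latter case let $C_0$ be a minimal section, $e:=-C_0^2$ and $i:=D\cdot C_0\ge1$. Then
\[
D\equiv C_0+(e+i)f,\qquad B\equiv C_0+(2-2g-i)f .
\]
Since $B$ is a section plus fibers, the minimality of $C_0$ gives $i\le2-2g$. So $g=0$ and $i\in\{1,2\}$.

Finally, $\sV$ is ample of rank $n-3$ on a general member $\ell$ of any covering family of smooth rational curves, so $n-3\le D\cdot\ell$. Taking for $\ell$ a line, a fiber of a conic bundle, or $f$ gives the bounds in (4a)--(4d).
\end{proof}

\subsection{The case where $K_X+(n-2)L$ is nef}

The next proposition is the main step. Its Step 2 uses the horizontal slicing method of \cite{AW93} and \cite{AT16}. Reductions beyond the second one were studied by Fujita in \cite{Fuj92}.

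\begin{prop}\label{big}
If $A$ is nef and big, then $X\cong\p^4$.
\end{prop}

\begin{proof}
For a birational morphism $\mu:X\to Y$, set $A_Y:=\mu_*A$ and $N_Y:=\mu_*N$. Call $\mu$ a \emph{good model} if it is a composition of divisorial contractions of $N$-positive extremal rays, and
\begin{itemize}
\item $Y$ is $\bQ$-factorial, with isolated terminal singularities;
\item $A_Y$ is ample and Cartier, and $2N_Y$ is Cartier;
\item every $\mu$-exceptional divisor is invariant.
\end{itemize}

\smallskip
\noindent{\bf Step 1:} The morphism of Theorem~\ref{second} is a good model.

We have $N\equiv L$ on the contracted curves. So $N+E$ descends to a Cartier divisor in types (1) and (3), and $2N+E$ does in type (2). The divisor $A$ descends to an ample Cartier divisor by the basepoint free theorem. It remains to see that each $E$ is invariant.

In types (2) and (3), $\omega$ restricts to zero on every line in $E$, because $H^0(\p^1,\Omega^1(1))=0$. It suffices that the lines through a general point of $E$ span the tangent space. This is clear in type (2), and it holds for a quadric of rank at least $4$. In type (3), compute the restriction of $\mathscr{E}xt^1(\Omega^1_E,\sO_E)$ to $\Sing(E)$ from the embeddings of $E$ in $X$ and in $\p^n$. It is isomorphic both to $\sO(-1)$ and to $\sO(2)$. So $\Sing(E)$ is finite, and the rank is at least $n$.

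In type (1), take local coordinates $t,x_1,\dots,x_{n-1}$ on the target, with center $\Gamma=\{x=0\}$. Let $\omega'=a\,dt+\sum b_idx_i$ define the foliation there. Its pullback vanishes to order exactly $1$ along $E$, so $a$ and the $b_i$ vanish on $\Gamma$. By Kupka's theorem \cite{Kup64}, near a singular point where $d\omega'\ne0$ the singular set is smooth, with tangent space $\ker d\omega'$. Hence $i_{\partial_t}d\omega'=0$ at all points of $\Gamma$. This means that $a$ vanishes to order $2$ along $\Gamma$. If $u$ is a local equation of $E$, the pullback of $\omega'$ divided by $u$ is then a multiple of $du$ modulo $u$. So $E$ is invariant.

\smallskip
\noindent{\bf Step 2:} If $Y$ is a good model with $\rho(Y)>1$, there is one of smaller Picard number.

The divisor $-N$ is the pullback of $-N_Y$ plus an effective divisor. By Theorem~\ref{npe}, $-(n-2)N_Y=K_Y+(n-3)A_Y$ is not nef. So there is a $K_Y$-negative extremal ray on which $N_Y$ is positive. Let $\psi:Y\to Y'$ be its contraction.

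Suppose that $\psi$ is of fiber type. A general fiber is a Fano manifold of dimension less than $n$, contained in the smooth locus of $Y$. A minimal curve $\ell$ of this fiber has $N_Y\cdot\ell\ge2$ by Lemma~\ref{free}. Then \eqref{basic} gives $n\ge-K_Y\cdot\ell\ge3n-7$, which is false. So $\psi$ is birational.

Let $H$ be a $\psi$-ample Cartier divisor generating $\Pic(Y)/\psi^*\Pic(Y')\cong\Z$. Then $A_Y\equiv_\psi aH$ and $2N_Y\equiv_\psi cH$ with integers $a,c\ge1$. Hence $-K_Y\equiv_\psi rH$, where
\[
r=(n-3)a+\tfrac12(n-2)c\ \ge\ n-2 .
\]
By \ref{rays}, $H$ is $\psi$-generated. Adding a pullback, we make it ample and globally generated. A general $T\in|H|$ is then smooth and misses $\Sing(Y)$.

By Kawamata--Viehweg vanishing, $R^1\psi_*\sO_Y(-jH)=0$ for $j\le2$. If all fibers had dimension at most $1$, we would get $H^1(C,\sO_C(-2H))=0$ for a contracted curve $C$, against Riemann--Roch. So some fiber has dimension at least $2$, and $\psi$ contracts a curve in $T$. Since $-K_T$ is $\psi$-ample, $\psi$ contracts a $K_T$-negative extremal ray of $T$, necessarily birational. For a rational curve $\ell$ realizing its length, \ref{rays} gives
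\[
n-2\ \ge\ -K_T\cdot\ell\ =\ \big((n-3)a-1\big)H\cdot\ell+(n-2)N_Y\cdot\ell .
\]
Here $N_Y\cdot\ell$ is a positive integer. Therefore $n=4$, $N_Y\cdot\ell=1$ and $-K_T\cdot\ell=2$. By \ref{rays}, $\ell$ is a line in a plane $P\cong\p^2\subset T$ with normal bundle $\sO(-1)$.

As $T$ is general, it follows that the exceptional locus of $\psi$ is a prime divisor $D$, and $D\cap T=P$ by Bertini's theorem. The ample divisor $T$ meets every nontrivial fiber, so $\psi(D)=\psi(P)$ is a point $y$. The form $\omega$ restricts to zero on $P$, since $H^0(\p^2,\Omega^1(1))=0$. When $T$ varies, the tangent planes to $P$ span the tangent space of $D$ at a general point. So $D$ is invariant.

We claim that $Y'$ is smooth at $y$ (compare \cite[Lemma 1.7]{Mel97}). The vanishing of $R^1\psi_*\sO_Y(-H)$ shows that $T':=\psi(T)$ is normal. So $T'$ is the blowdown of $P$, and it is smooth. Consider the index one cover of the germ $(Y',y)$ associated with the $\bQ$-Cartier divisor $T'$. It is \'etale outside $y$, hence log terminal and Cohen--Macaulay. The preimage of $T'$ is Cartier, hence Cohen--Macaulay of dimension $3$, so its punctured germ is connected. This punctured germ is an \'etale cover of that of $T'$, which is simply connected. So the cover has degree $1$, and $T'$ is a smooth Cartier divisor through $y$. The claim follows.

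Thus $A_{Y'}$ and $2N_{Y'}$ are Cartier, and $A_{Y'}$ is ample by Lemma~\ref{push}. So $Y'$ is a good model.

\smallskip
\noindent{\bf Step 3:} Conclusion.

We obtain a good model with $\rho(Y)=1$. By Theorem~\ref{npe}, $N_Y$ is ample. So $Y$ is Fano and $X$ is uniruled. Let $\ell$ be a minimal curve on $X$. If it were tangent to $\sF$, it would miss all exceptional divisors by Lemma~\ref{free}, and then $0=N\cdot\ell=N_Y\cdot\mu_*\ell>0$. Hence $N\cdot\ell\ge2$. Also $A\cdot\ell\ge1$, because $A$ is big. By \eqref{basic}, $n+1\ge-K_X\cdot\ell\ge3n-7$. So $n=4$, and $X\cong\p^4$ by \ref{minimal}(2).
\end{proof}

\begin{prop}\label{nef}
If $\rho(X)>1$ and $A$ is nef, then $X$ is a $\p^3$-bundle over a curve, and $L$ restricts to $\sO(2)$ on the fibers.
\end{prop}

\begin{proof}
By Proposition~\ref{big}, a multiple of $A$ defines a contraction $\varphi$ of fiber type. On contracted curves, $N\equiv L$ and $-K_X\equiv(n-2)L$. Let $\ell$ be a minimal curve in a general fiber $F$. By Lemma~\ref{free} and \ref{minimal}, $2(n-2)\le-K_X\cdot\ell\le n$. So $n=4$, $-K_X\cdot\ell=4$, and either $(F,L_{|F})\cong(\p^3,\sO(2))$ or $F=X$.

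Suppose that $F=X$, so that $X$ is Fano. The minimal curves through a general point sweep out a divisor $D$. Choose an extremal ray $R$ with $D\cdot R>0$. If it were birational, a nontrivial fiber would have dimension at least $2$ by \ref{rays}, and would meet $D$ in a curve. Then $[\ell]\in R$ by \ref{minimal}(1), which is absurd. So we may replace $\varphi$ with the contraction of $R$, whose target is not a point.

In all cases we have a fibration $\varphi$ over a curve, with general fiber $(\p^3,\sO(2))$, and with $A$ numerically trivial on all fibers. We show by induction on $\rho(X)$ that such a $\varphi$ is a $\p^3$-bundle.

Suppose that all fibers are irreducible. By Tsen's theorem, some divisor $H$ restricts to a plane on the generic fiber. Then $2H-L$ is numerically a multiple of a fiber, so we may take $H$ ample. As $K_X+3H$ is not nef, the last assertion of Theorem~\ref{first} applies to $(X,H)$ and gives the result.

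Otherwise, let $E$ and $E'$ be two components of a fiber that meet. Each is negative on an extremal ray contracted by $\varphi$. Call these rays $R$ and $R'$. They have length at least $2$. By \ref{rays}, their loci are $E$ and $E'$, and their nontrivial fibers have dimension at least $2$. So $E$ contains a curve $\gamma$ with $[\gamma]\in R'\ne R$, and $R$ does not contract $E$ to a point. By \ref{rays}, the contraction $\psi:X\to X'$ of $R$ is the blowup of a smooth curve $\Gamma$ contained in a fiber.

Set $L':=\psi_*L$. Then $\psi^*L'\cdot\gamma=(L+E)\cdot\gamma>0$, so $L'$ is ample by Lemma~\ref{push}. By induction, $X'$ is described by Proposition~\ref{veronese}. Since $N=\psi^*\psi_*N-E$, the pullback of the form defining the foliation on $X'$ vanishes to order exactly $1$ along $E$. So $\Gamma$ lies in the singular set of that foliation, and by Proposition~\ref{veronese}(3) it is not a fiber of $Z$. We are thus in case (9b), and $\Gamma$ lies in a plane containing the line $Z\cap F_0$. Hence $\Gamma$ meets a section in $Z$ of $L'$-degree $1$. The strict transform of this section has $L$-degree at most $0$, a contradiction.
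\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

Write $-K_\sF=(n-3)L$. By Lemma~\ref{push}, a blowdown of type (4) in Theorem~\ref{first} preserves Assumptions~\ref{ass}. Perform such blowdowns as long as possible, say $m$ times, and call the result $(X_0,L_0,\sF_0)$. By Theorem~\ref{first} and Proposition~\ref{nef}, either $\rho(X_0)=1$, or $X_0$ is one of the bundles of \ref{rel}. If $m=0$, the theorem follows from Propositions~\ref{scroll}, \ref{veronese}, \ref{quadric} and \ref{surface}.

Let $m\ge1$. At each stage, no curve of degree $1$ passes through the point that is blown up, since its strict transform would have degree at most $0$. In particular, no point is infinitely near to another. So $X$ is the blowup of $X_0$ at distinct points $P_1,\dots,P_m$, and
\[
L=L_0-\sum E_i,\qquad N=N_{\sF_0}-2\sum E_i .
\]
Thus the pullback of the form defining $\sF_0$ vanishes to order $2$ along each $E_i$, and $P_i\in\Sing(\sF_0)$. Also $X_0$ is not covered by $L_0$-lines, for otherwise one would pass through every point. This excludes types (1)--(3) of Theorem~\ref{first}.

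Observe that if all the $P_i$ lie on a surface $Z$ with ${L_0}_{|Z}=-K_Z$, then they are in general position on $Z$, because $L$ is ample on the strict transform $\tilde Z$. Moreover
\begin{equation}\label{count}
0<L^2\cdot\tilde Z\le K_Z^2-m .
\end{equation}

\smallskip
\noindent{\bf Case 1:} $X_0$ is as in Proposition~\ref{veronese}.

If $\delta=2$, the points lie on $Z$, and \eqref{count} gives (9a). If $\delta=1$, they avoid $Z$, which is covered by $L_0$-lines. So they lie in the fiber $F_0$. There is only one of them, since the line joining two would have $L_0$-degree $2$. This is (9b).

\smallskip
\noindent{\bf Case 2:} $\rho(X_0)=1$.

By Theorem~\ref{npe}, $X_0$ is Fano. Write $L_0=\lambda H$ and $N_{\sF_0}=kH$, where $H$ is the ample generator of $\Pic(X_0)$ and $k\ge1$. The index $\lambda(n-3)+k$ of $X_0$ is at least $n-1$. This follows from Theorem~\ref{main1} if $\lambda=1$, and is clear otherwise. So minimal curves on $X_0$ are $H$-lines. Hence $\lambda\ge2$, and $k\ge2$ by Lemma~\ref{free}. As the index is at most $n+1$, the triple $(X_0,\lambda,k)$ is one of
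\[
(\p^5,2,2),\qquad(\p^4,3,2),\qquad(Q^4,2,2),\qquad(\p^4,2,3).
\]

In the last case, the strict transform of a general line through $P_1$ is a free curve of $N$-degree $1$, against Lemma~\ref{free}. In the other three, $\sF_0$ is given by a pencil in $|H|$, by \ref{forms}. Let $Z$ be its base locus. Outside $Z$, the only singular points of $\sF_0$ are the vertices of singular members on $Q^4$. These are nondegenerate critical points of the first integral, where the pulled back form vanishes only to order $1$. So all $P_i$ lie on $Z$.

On $\p^5$ there is a single point, since lines have $L_0$-degree $2$. This is (5). On $\p^4$ and $Q^4$ we have ${L_0}_{|Z}=-K_Z$, and \eqref{count} gives (6) and (7). \qed

\begin{thebibliography}{CMSB02}

\bibitem[AD13]{AD13} C.~Araujo and S.~Druel, \emph{On Fano foliations}, Adv. Math. \textbf{238} (2013), 70--118.

\bibitem[AD14]{AD14} C.~Araujo and S.~Druel, \emph{On codimension 1 del Pezzo foliations on varieties with mild singularities}, Math. Ann. \textbf{360} (2014), 769--798.

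\bibitem[AD16]{AD16} C.~Araujo and S.~Druel, \emph{On Fano foliations 2}, Foliation theory in algebraic geometry, Springer, 2016; arXiv:1404.4628.

\bibitem[AD17]{AD17} C.~Araujo and S.~Druel, \emph{Codimension 1 Mukai foliations on complex projective manifolds}, J. Reine Angew. Math. \textbf{727} (2017), 191--246. All our references and comparisons are to the version arXiv:1404.4704.

\bibitem[ADK08]{ADK08} C.~Araujo, S.~Druel and S.~J.~Kov\'acs, \emph{Cohomological characterizations of projective spaces and hyperquadrics}, Invent. Math. \textbf{174} (2008), 233--253.

\bibitem[AO02]{AO02} M.~Andreatta and G.~Occhetta, \emph{Special rays in the Mori cone of a projective variety}, Nagoya Math. J. \textbf{168} (2002), 127--137.

\bibitem[AT16]{AT16} M.~Andreatta and L.~Tasin, \emph{Local Fano--Mori contractions of high nef-value}, Math. Res. Lett. \textbf{23} (2016); arXiv:1405.5353.

\bibitem[AW93]{AW93} M.~Andreatta and J.~A.~Wi\'sniewski, \emph{A note on nonvanishing and applications}, Duke Math. J. \textbf{72} (1993), 739--755.

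\bibitem[BM16]{BM16} F.~Bogomolov and M.~McQuillan, \emph{Rational curves on foliated varieties}, Foliation theory in algebraic geometry, Springer, 2016.

\bibitem[BS95]{BS95} M.~C.~Beltrametti and A.~J.~Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, 1995.

\bibitem[CLN96]{CLN96} D.~Cerveau and A.~Lins Neto, \emph{Irreducible components of the space of holomorphic foliations of degree two in $\mathbb{CP}(n)$, $n\ge3$}, Ann. of Math. \textbf{143} (1996), 577--612.

\bibitem[CMSB02]{CMSB02} K.~Cho, Y.~Miyaoka and N.~I.~Shepherd-Barron, \emph{Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. \textbf{35} (2002), 1--88.

\bibitem[Fuj90]{Fuj90} T.~Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, Cambridge Univ. Press, 1990.

\bibitem[Fuj92]{Fuj92} T.~Fujita, \emph{On Kodaira energy and adjoint reduction of polarized manifolds}, Manuscripta Math. \textbf{76} (1992), 59--84.

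\bibitem[Hwa01]{Hwa01} J.-M.~Hwang, \emph{Geometry of minimal rational curves on Fano manifolds}, ICTP Lect. Notes \textbf{6} (2001), 335--393.

\bibitem[Ion86]{Ion86} P.~Ionescu, \emph{Generalized adjunction and applications}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 457--472.

\bibitem[Jou79]{Jou79} J.-P.~Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KO73]{KO73} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kup64]{Kup64} I.~Kupka, \emph{The singularities of integrable structurally stable Pfaffian forms}, Proc. Nat. Acad. Sci. U.S.A. \textbf{52} (1964), 1431--1432.

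\bibitem[LPT13]{LPT13} F.~Loray, J.~V.~Pereira and F.~Touzet, \emph{Foliations with trivial canonical bundle on Fano 3-folds}, Math. Nachr. \textbf{286} (2013), 921--940.

\bibitem[Mel97]{Mel97} M.~Mella, \emph{Adjunction theory on terminal varieties}, Complex analysis and geometry (Trento, 1995), Pitman Res. Notes Math. Ser. 366, 1997.

\bibitem[Mor82]{Mor82} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem[Sno86]{Sno86} D.~M.~Snow, \emph{Cohomology of twisted holomorphic forms on Grassmann manifolds and quadric hypersurfaces}, Math. Ann. \textbf{276} (1986), 159--176.

\bibitem[Wi\'s91]{Wis91} J.~A.~Wi\'sniewski, \emph{On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. \textbf{417} (1991), 141--157.

\end{thebibliography}

\end{document}
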